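\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\rp}{\mathrm{p}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{A short derivation of the effective rheology\\ of dilute micro-swimmer suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Girodroux-Lavigne proved that a dilute suspension of spherical micro-swimmers with volume fraction $\lambda$ obeys a Stokes system with Einstein's viscosity and an active stress, up to a remainder $O(\lambda^{5/3})$. We give a short, self-contained proof of this theorem. A single explicit test function produces both effective terms, and two energy estimates control the error. The flow around a swimmer is never computed, and no theorem on passive suspensions is used. The argument also improves the remainder to $O(\lambda^2)$ in the energy norm.
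\end{abstract}

\noindent\textbf{MSC:} 35Q35, 76T20, 76D07.

\section{Introduction}

A swimming particle acts on a viscous fluid in two ways. Its body resists deformation, which raises the viscosity. Its propulsion adds a force dipole, and these dipoles average to an \textit{active stress}. In \cite{GL}, Girodroux-Lavigne justified this picture to first order in the volume fraction, for a point-force model of the type studied in \cite{HABK}. The purpose of this paper is to simplify the proof. The closest earlier works are the following.

\begin{itemize}
\item For passive spheres, Einstein's formula \cite{Einstein} was justified for lattices in \cite{HM} and for well-separated configurations in \cite{NS,HW}. G\'erard-Varet \cite{GV} proposed to correct the test function instead of the solution. This strategy, which we follow, was developed for suspensions in \cite{GVHo,GVM}. There, the corrected test function solves an $N$-particle problem, which has to be approximated in turn.

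\item The proof in \cite{GL} separates a passive and an active problem. The passive one is settled by a theorem adapted from \cite{GVM}. For the active one, the flow of one swimmer is built by the method of images and expanded in the far field. The error made by superposing these flows is then bounded with the Bogovskii operator, Korn's inequality, sums over pairs of particles, and a Calder\'on--Zygmund argument from \cite{Hofer}.

\item For stationary ergodic configurations, Duerinckx and Gloria \cite{DG} proved Einstein's formula with a sharp error by comparing Dirichlet and Neumann cell energies. With Bernou \cite{BDG}, they homogenized a nonlinear model of random swimmers with bounded propulsion forces. Neither stationarity nor boundedness of the forces is available in the setting of \cite{GL}.
\end{itemize}

\subsection{Model and assumptions}

The model is that of \cite{GL}. The particles are $N$ balls $B_i=\overline{B(x_i,a)}$, which stay in a fixed compact set as $N$ varies. Particle $i$ has an orientation $\rp_i\in\mS^2$ and applies a point force to the fluid at $x_{f,i}=x_i+a\beta\rp_i$, where $\beta>1$. With $\Omega_N=\R^3\setminus\bigcup_iB_i$, the velocity solves
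\begin{equation}\label{micro}
\left\{
\begin{aligned}
-\mu\Delta u_N+\na p_N&=g_N-k_f\sum_{i}\rp_i\,\delta_{x_{f,i}},\qquad \Div u_N=0&&\text{in }\Omega_N,\\
D(u_N)&=0&&\text{in each }B_i,\\
\int_{\partial B_i}\sigma(u_N,p_N)n&=-k_f\rp_i-\int_{B_i}g_N&&\text{for each }i,\\
\int_{\partial B_i}\sigma(u_N,p_N)n\times(x-x_i)&=-\int_{B_i}g_N\times(x-x_i)&&\text{for each }i.
\end{aligned}
\right.
\end{equation}
Here $D(u)$ is the symmetric gradient, $\sigma(u,p)=2\mu D(u)-p\,Id$, and $n$ points out of $B_i$. Let
\[
\mH:=\{v\in L^6(\R^3)^3:\ \na v\in L^2,\ \Div v=0\},\qquad U(x):=\frac1{8\pi\mu}\Big(\frac{Id}{|x|}+\frac{x\otimes x}{|x|^3}\Big).
\]
The solution has finite energy apart from its point singularities, in the sense that $u_N+k_f\sum_iU(\cdot-x_{f,i})\rp_i$ belongs to $\mH$. This also encodes the no-slip condition and the decay at infinity.\medskip

\noindent\textbf{Assumptions.} We take $k_f=\alpha\pi\mu a^2$ with $\alpha\in\R$ fixed. The volume fraction $\lambda=\frac43\pi a^3N$ does not depend on $N$. We assume
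\begin{gather}
\frac1N\sum_i\delta_{(x_i,\rp_i)}\rightharpoonup f(x,\rp)\dd x\dd\rp\quad\text{as measures},\tag{H1}\label{H1}\\
|x_i-x_j|\ge cN^{-1/3}\quad\text{for all }i\ne j,\tag{H2}\label{H2}
\end{gather}
where $c>0$, and $f$ is bounded and supported in $\overline\mO\times\mS^2$ for a smooth bounded open set $\mO$ of volume one. We write $\rho(x)=\int_{\mS^2}f(x,\rp)\dd\rp$.

In \cite{GL}, $\lambda$ is small and satisfies in particular $2\beta a<cN^{-1/3}$, that is, $\lambda<\pi c^3/(6\beta^3)$. We fix any $\lambda_0$ below this threshold and consider $0<\lambda\le\lambda_0$. With $M=c(4\pi/(3\lambda_0))^{1/3}$, assumption \eqref{H2} then gives
\begin{equation}
|x_i-x_j|\ge Ma\quad\text{for all }i\neq j,\qquad\text{with }M>2\beta\text{ fixed}.\tag{H2$'$}\label{H2p}
\end{equation}
Constants $C$ never depend on $N$, $\lambda$ or the test function.\medskip

\noindent\textbf{Main results.} The active stress is
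\begin{equation}\label{sigma1}
\sigma_1(x):=\alpha\mJ\int_{\mS^2}\Big(\rp\otimes\rp-\frac13Id\Big)f(x,\rp)\dd\rp,\qquad \mJ:=\frac{3\mu}4\Big(\beta-\frac52\beta^{-2}+\frac32\beta^{-4}\Big).
\end{equation}
The first statement provides weak accumulation points, and the second describes them.

\begin{theorem}\label{thm:bound}
Assume \eqref{H1}--\eqref{H2}, and let $g_N\to g$ in $L^{6/5}(\R^3)$, with $g\in L^{3+\eps}(\R^3)$ for some $\eps>0$. Then $(u_N)_N$ is bounded in $L^p_{loc}(\R^3)$ for all $1\le p<3$.
\end{theorem}

\begin{theorem}\label{thm:main}
Under the same assumptions, let $u_\lambda$ be a weak accumulation point of $(u_N)_N$ in one of these spaces. Then $u_\lambda\in\mH$, and in the sense of distributions
\begin{equation}\label{macro}
\left\{
\begin{aligned}
-2\mu\Div\big([1+\tfrac52\lambda\rho]D(u_\lambda)\big)+\na p_\lambda&=g+\lambda\Div\sigma_1+\mR_\lambda&&\text{in }\R^3,\\
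\Div u_\lambda&=0&&\text{in }\R^3,\\
\lim_{|x|\to\infty}u_\lambda(x)&=0,
\end{aligned}
\right.
\end{equation}
with a remainder that satisfies
\begin{equation}\label{remainder}
|\langle\mR_\lambda|\phi\rangle|\le C\lambda^2\|D(\phi)\|_{L^2(\mO)}\qquad\text{for all }\phi\in H^1_{loc}(\R^3)^3.
\end{equation}
\end{theorem}

\begin{remark}
Since $|\mO|=1$ and $\lambda\le\lambda_0$, the right-hand side of \eqref{remainder} is at most $C\lambda^{5/3}\|D(\phi)\|_{L^q(\R^3)}$ for every $q\ge2$. This is the bound stated in \cite{GL} for $q\ge3$, so the results above contain \cite[Theorems 1.1 and 1.2]{GL}. In that paper the factor $\alpha$ is printed both in $\sigma_1$ and in $\mJ$. It should appear once, as it does in the computation proving \cite[Proposition 3.1]{GL}.
\end{remark}

\noindent\textbf{Idea of the proof.} Two observations shorten the argument.
\begin{itemize}
\item We test \eqref{micro} with a field that is, near each swimmer, exactly a linear flow past a \textit{passive} sphere. The active stress is then obtained by evaluating this field at the point force. This is a form of the Lorentz reciprocal theorem. Its use for the stresslet of a swimmer is known \cite{LM}, and in \cite{BDG} the active stress is likewise expressed through the passive corrector.
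\item The disturbance created by a sphere has only two homogeneous components. Hence two larger concentric spheres can reproduce it \textit{exactly} in their exterior. After this substitution, one energy estimate bounds all interactions between particles (Lemma \ref{lem:inter}).
\end{itemize}
Interaction bounds of this kind appear in \cite{HW,GVHi,Hofer}, where they rest on singular integrals. Spreading each singularity up to the interparticle distance is an idea of \cite{Hofer}, also used in \cite{GL}. It creates there an error that must be summed over all pairs. Our version has no such error, like Onsager's smearing of charges in electrostatics \cite{Onsager}.\medskip

\noindent\textbf{Paper organization.} Section \ref{sec:split} removes the point singularities. Theorem \ref{thm:bound} is proved in Section \ref{sec:bound} and Theorem \ref{thm:main} in Section \ref{sec:main}. After a few comments in Section \ref{sec:comments}, we show in Section \ref{sec:relaxed} that the same proof covers the weaker separation assumptions of \cite{GL}. The appendix checks the classical formula for one sphere.

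\section{Splitting of the velocity $\boldsymbol{u_N}$}\label{sec:split}

Fix $b\in(\beta,M/2)$ and set $B_i':=\overline{B(x_i,ba)}$. By \eqref{H2p} these balls are disjoint, and their total volume is $b^3\lambda$. We write
\[
\mE(u,v):=2\mu\int_{\R^3}D(u):D(v),\qquad\mH_N:=\{\psi\in\mH:\ D(\psi)=0\text{ in every }B_i\}.
\]
Recall that $\mE(v,v)=\mu\|\na v\|_{L^2}^2$ on $\mH$, and that divergence-free $C_c^\infty$ fields are dense in $\mH$.\medskip

\noindent$\bullet$ \textit{The flow without particles.} The field $u_0:=U\star g\in\mH$ satisfies $\mE(u_0,\psi)=\int g\cdot\psi$ for all $\psi\in\mH$. The kernel $\na U$ is in $L^{(3+\eps)'}$ near the origin and in $L^6$ away from it. By H\"older's inequality, $\na u_0=\na U\star g$ is bounded and uniformly continuous.\medskip

\noindent$\bullet$ \textit{The singular part.} Let $\zeta$ be smooth, equal to $1$ near $0$, and compactly supported in the open ball of radius $\min(\beta-1,b-\beta)$. With $y=x-x_{f,i}$, set
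\[
z_i:=-\frac{k_f}{8\pi\mu}\curl\Big(\zeta\Big(\frac ya\Big)\frac{\rp_i\times y}{|y|}\Big),\qquad q_i:=-\frac{k_f}{4\pi}\,\zeta\Big(\frac ya\Big)\frac{\rp_i\cdot y}{|y|^3}.
\]
The field $z_i$ is divergence-free, and both functions are supported in $B_i'\setminus B_i$. Near $y=0$ they coincide with the Stokeslet $-k_fU(y)\rp_i$ and its pressure. Therefore
\begin{equation}\label{zeq}
-\mu\Delta z_i+\na q_i=-k_f\rp_i\,\delta_{x_{f,i}}+m_i,
\end{equation}
with $m_i$ smooth and supported in $B_i'\setminus B_i$. Testing with constants gives $\int m_i=k_f\rp_i$. By scaling,
\begin{equation}\label{zbounds}
|z_i|\le Ca^2|y|^{-1},\qquad|\na z_i|\le Ca^2|y|^{-2},\qquad|m_i|\le Ca^{-1}.
\end{equation}
In particular, $Z_N:=\sum_iz_i$ satisfies
\begin{equation}\label{zsmall}
\|\na Z_N\|_{L^1(B_i')}\le Ca^3,\qquad\|Z_N\|_{L^p}^p\le C_pNa^{3+p}\xrightarrow[N\to\infty]{}0\quad(1\le p<3).
\end{equation}

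\noindent$\bullet$ \textit{The regular part.} The field $u_N-Z_N\in\mH_N$ solves \eqref{micro} with $m_i$ in place of $k_f\rp_i\delta_{x_{f,i}}$. The value of a rigid field at $x_i$ is its mean over $B_i$, so the weak form of this problem is
\[
\mE(u_N-Z_N,\psi)=\int_{\R^3}\Big(g_N+\sum_iF_i\Big)\cdot\psi\quad\text{for all }\psi\in\mH_N,\qquad F_i:=k_f\rp_i\frac{1_{B_i}}{|B_i|}-m_i.
\]
By the Lax--Milgram theorem it has a unique solution. Moreover, replacing $g_N$ by $g$ changes $u_N$ by $O(\|g_N-g\|_{L^{6/5}})$ in $\mH$, which affects neither theorem. \textit{From now on we take $g_N=g$.}

We write
\[
u_N=u_0+w_N,\qquad w_N=Z_N+v_N,\qquad v_N\in\mH.
\]
Then $D(w_N)=D(v_N)=-D(u_0)$ in each $B_i$, and
\begin{align}
\mE(v_N,\psi)&=\sum_i\int_{B_i'}F_i\cdot\psi&&\text{for all }\psi\in\mH_N,\label{weakv}\\
\mE(w_N,\psi)&=k_f\sum_i\rp_i\cdot\big(\psi(x_i)-\psi(x_{f,i})\big)&&\text{for all Lipschitz }\psi\in\mH_N.\label{weakw}
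\end{align}
To get \eqref{weakw}, test \eqref{zeq} with $\psi$ and add the result to \eqref{weakv}. A Lipschitz test function is allowed by mollification, because $\na z_i\in L^1$.

\section{Energy bound -- proof of Theorem \ref{thm:bound}}\label{sec:bound}

We make fields rigid on the particles by cutting off a vector potential, given by the classical formula of the Poincar\'e lemma.

\begin{lemma}\label{lem:cut}
For each divergence-free $e\in C^1(B_i')^3$, there is a divergence-free field $T_ie\in C^1(\R^3)^3$, supported in $B_i'$, such that
\[
T_ie=e-e(x_i)\quad\text{on }\overline{B(x_i,\beta a)},\qquad\|\na T_ie\|_{L^\infty}\le C\|\na e\|_{L^\infty(B_i')}.
\]
\end{lemma}

\begin{proof}
We may assume $x_i=0$, $e(0)=0$ and, by scaling, $a=1$. Set $A(x):=\int_0^1t\,e(tx)\times x\dd t$. Since $\Div e=0$,
\[
\curl A(x)=\int_0^1\frac{\mathrm d}{\mathrm dt}\big(t^2e(tx)\big)\dd t=e(x).
\]
Fix $\chi\in C_c^\infty(B(0,b))$ equal to $1$ near $\overline{B(0,\beta)}$, and take $T_ie:=\curl(\chi A)=\chi e+\na\chi\times A$. The estimate holds because $e$, $A$ and $\na A$ are bounded by $C\|\na e\|_{L^\infty(B_i')}$.
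\end{proof}

\begin{proposition}\label{prop:energy}
For all $N$,
\[
\|\na v_N\|_{L^2}^2\le C\lambda,\qquad\sum_i\|\na w_N\|_{L^1(B_i')}^2\le C\frac{\lambda^2}N.
\]
\end{proposition}

\begin{proof}
Let $r:=\sum_iT_iu_0$. Its gradient is bounded by $C$ and supported in a set of volume $b^3\lambda$, so $\|\na r\|_{L^2}\le C\lambda^{1/2}$. Since $D(r)=D(u_0)$ in each $B_i$, the field $\psi:=v_N+r$ belongs to $\mH_N$. Each $F_i$ has mean zero and is bounded by $C/a$. By \eqref{weakv} and Poincar\'e's inequality in $B_i'$,
\[
\mu\|\na\psi\|_{L^2}^2=\mE(v_N,\psi)+\mE(r,\psi)\le Ca^{3/2}\sum_i\|\na\psi\|_{L^2(B_i')}+C\lambda^{1/2}\|\na\psi\|_{L^2}\le C\lambda^{1/2}\|\na\psi\|_{L^2}.
\]
This proves the first bound. Next, \eqref{zsmall} gives $\|\na w_N\|_{L^1(B_i')}\le Ca^3+Ca^{3/2}\|\na v_N\|_{L^2(B_i')}$. The sum of the squares is at most $C(Na^6+a^3\lambda)\le C\lambda^2/N$.
\end{proof}

By the Sobolev inequality, $u_0+v_N$ is bounded in $L^6(\R^3)$. Together with \eqref{zsmall}, this proves Theorem \ref{thm:bound}.\qed

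\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Passive spheres and their interactions}

Let $S$ be a trace-free symmetric matrix and $H(x):=(Sx\cdot x)/|x|^5$. The classical solution for a sphere of radius $r$ in a straining flow is
\begin{equation}\label{defV}
V_r[S](x):=\begin{cases}Sx,&|x|\le r,\\[2pt]\frac52\,r^3H(x)\,x+\frac12\,r^5\,\na H(x),&|x|>r.\end{cases}
\end{equation}
The following properties are well known, see for instance \cite{GVHo}. We check them in Appendix \ref{app}.

\begin{lemma}\label{lem:sphere}
The field $V_r[S]$ is Lipschitz, belongs to $\mH$, and is biharmonic for $|x|>r$. If $v\in\mH$, or if $v\in W^{1,1}$ is divergence-free with compact support, then
\begin{equation}\label{einstein}
\mE(V_r[S],v)=5\mu\int_{B(0,r)}S:D(v).
\end{equation}
\end{lemma}

Given trace-free symmetric matrices $S_1,\dots,S_N$, we set
\begin{equation}\label{defh}
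V^i:=V_a[S_i](\cdot-x_i),\qquad h_i:=\sum_{j\ne i}V^j.
\end{equation}
Thus $h_i$ is the flow that the other particles induce near $B_i$.

\begin{lemma}\label{lem:inter}
Let $d_i\ge Ma/2$ be radii such that the open balls $B(x_i,d_i)$ are disjoint. Then
\[
\sum_id_i^3\,\|\na h_i\|_{L^\infty(B_i')}^2\le C\sum_i\frac{a^6}{d_i^3}|S_i|^2.
\]
\end{lemma}

\begin{proof}
Let $t_j:=a/d_j<1$, and define
\[
W^j:=\big(c_jV_{d_j/2}[S_j]+c_j'V_{d_j}[S_j]\big)(\cdot-x_j),\qquad c_j:=\frac{32}3(t_j^3-t_j^5),\quad c_j':=\frac13(4t_j^5-t_j^3).
\]
The coefficients solve $c_j(d_j/2)^k+c_j'd_j^k=a^k$ for $k=3$ and $k=5$. By \eqref{defV}, $W^j=V^j$ outside $B(x_j,d_j)$. With $W:=\sum_jW^j$, we therefore have
\[
h_i=W-W^i\quad\text{in }B(x_i,d_i).
\]
By \eqref{einstein}, $\mE(W^j,v)=\mu\int G_j:D(v)$ for all $v\in\mH$, where
\[
G_j:=5\big(c_j1_{B(x_j,d_j/2)}+c_j'1_{B(x_j,d_j)}\big)S_j,\qquad\|G_j\|_{L^2}^2\le C\frac{a^6}{d_j^3}|S_j|^2.
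\]
Taking $v=W^j$ gives $\|\na W^j\|_{L^2}\le\|G_j\|_{L^2}$. Summing over $j$ and taking $v=W$ gives $\|\na W\|_{L^2}\le\|\sum_jG_j\|_{L^2}$. The $G_j$ have disjoint supports, so
\begin{equation}\label{hL2}
\sum_i\|\na h_i\|_{L^2(B(x_i,d_i))}^2\le2\|\na W\|_{L^2}^2+2\sum_i\|\na W^i\|_{L^2}^2\le4\sum_j\|G_j\|_{L^2}^2.
\end{equation}
Finally, $\na h_i$ is biharmonic in $B(x_i,d_i)$, and $B_i'$ lies at distance at least $(1-2b/M)d_i$ from the boundary of this ball. The interior estimate for biharmonic functions\footnote{If $\Delta^2w=0$ in $B(x,s)$, its mean over this ball is $w(x)+\frac{s^2}{10}\Delta w(x)$. Eliminating $\Delta w(x)$ between the radii $s$ and $s/2$ gives $|w(x)|\le Cs^{-3/2}\|w\|_{L^2(B(x,s))}$.} yields $d_i^3\|\na h_i\|_{L^\infty(B_i')}^2\le C\|\na h_i\|_{L^2(B(x_i,d_i))}^2$. We conclude with \eqref{hL2}.
\end{proof}

\subsection{The test function}

We work along a subsequence such that $u_N\rightharpoonup u_\lambda$. By \eqref{zsmall} and Proposition \ref{prop:energy}, $v_N$ converges weakly in $\mH$ to $v_\lambda:=u_\lambda-u_0$. In particular $u_\lambda\in\mH$. Define the continuous linear form
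\[
\Lambda(\phi):=\mE(v_\lambda,\phi)+\lambda\int_{\R^3}\big(5\mu\rho D(u_0)+\sigma_1\big):D(\phi),\qquad\phi\in\mH.
\]

\begin{proposition}\label{prop:test}
Let $\phi\in\mH$ be smooth with bounded derivatives, and take $S_i:=D(\phi)(x_i)$ in \eqref{defh}. Then
\[
|\Lambda(\phi)|\le C\lambda\limsup_{N\to\infty}I_N^{1/2},\qquad\text{where}\quad I_N:=\frac1N\sum_i\|\na h_i\|_{L^\infty(B_i')}^2.
\]
\end{proposition}

\begin{proof}
Let $\ell_i$ be the first-order Taylor polynomial of $\phi$ at $x_i$. The field $e_i:=\phi-\ell_i-h_i$ is smooth and divergence-free on $B_i'$. Our test function is the Lipschitz field
\[
\psi_N:=\phi-\sum_iV^i-\sum_iT_ie_i\in\mH.
\]
By Lemma \ref{lem:cut},
\begin{equation}\label{local}
\psi_N=\ell_i-V^i+e_i(x_i)\quad\text{on }\overline{B(x_i,\beta a)}.
\end{equation}
Thus $D(\psi_N)=S_i-S_i=0$ in $B_i$, and $\psi_N$ is admissible in \eqref{weakw}.

The ball in \eqref{local} contains $x_{f,i}$, and \eqref{defV} gives $\rp_i\cdot V^i(x_{f,i})=a\big(\frac52\beta^{-2}-\frac32\beta^{-4}\big)S_i\rp_i\cdot\rp_i$. Since $k_fa=3\alpha\mu\lambda/(4N)$, we obtain
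\[
k_f\,\rp_i\cdot\big(\psi_N(x_{f,i})-\psi_N(x_i)\big)=k_fa\Big(\beta-\frac52\beta^{-2}+\frac32\beta^{-4}\Big)S_i\rp_i\cdot\rp_i=\frac\lambda N\,\alpha\mJ\,S_i\rp_i\cdot\rp_i.
\]
Moreover, \eqref{einstein} gives $\mE(w_N,V^i)=-5\mu\int_{B_i}D(u_0):S_i$. Hence \eqref{weakw} becomes the exact identity
\begin{equation}\label{identity}
\mE(w_N,\phi)+5\mu\sum_i\int_{B_i}D(u_0):S_i+\frac\lambda N\,\alpha\mJ\sum_iS_i\rp_i\cdot\rp_i=\sum_i\mE(w_N,T_ie_i).
\end{equation}

The left-hand side converges to $\Lambda(\phi)$. Indeed, $\mE(w_N,\phi)=\mE(v_N,\phi)-\mu\int Z_N\cdot\Delta\phi$ tends to $\mE(v_\lambda,\phi)$. The two sums pass to the limit by \eqref{H1}, because $|B_i|=\lambda/N$, $D(u_0)$ is uniformly continuous, and $D(\phi)$ is continuous and trace-free.

For the right-hand side, note that $\|\na e_i\|_{L^\infty(B_i')}\le Ca\|\na^2\phi\|_{L^\infty}+\|\na h_i\|_{L^\infty(B_i')}$. Lemma \ref{lem:cut}, the Cauchy--Schwarz inequality and Proposition \ref{prop:energy} give
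\[
\Big|\sum_i\mE(w_N,T_ie_i)\Big|\le C\sum_i\|\na w_N\|_{L^1(B_i')}\|\na e_i\|_{L^\infty(B_i')}\le C\lambda\big(a\|\na^2\phi\|_{L^\infty}+I_N^{1/2}\big).
\]
As $a\to0$, the proposition follows.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

So far, the only separation property used is \eqref{H2p}. By \eqref{H2}, Lemma \ref{lem:inter} applies with $d_i=\frac c2N^{-1/3}$. Then $(a/d_i)^3\le C\lambda$, and
\[
\limsup_{N\to\infty}I_N\le C\lambda^2\lim_{N\to\infty}\frac1N\sum_i|D(\phi)(x_i)|^2=C\lambda^2\int_{\R^3}\rho\,|D(\phi)|^2.
\]
Proposition \ref{prop:test} now yields
\begin{equation}\label{Lambda}
|\Lambda(\phi)|\le C\lambda^2\|D(\phi)\|_{L^2(\mO)},
\end{equation}
and this extends to all $\phi\in\mH$ by mollification. Take $\phi=v_\lambda$. Since $5\mu\rho D(u_0)+\sigma_1$ is a fixed element of $L^2$, we get
\begin{equation}\label{vlambda}
\|\na v_\lambda\|_{L^2}\le C\lambda.
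\end{equation}
For $\phi\in\mH$, the remainder in \eqref{macro} is
\begin{equation}\label{defR}
\begin{aligned}
\langle\mR_\lambda|\phi\rangle&:=2\mu\int_{\R^3}\big(1+\tfrac52\lambda\rho\big)D(u_\lambda):D(\phi)-\int_{\R^3}g\cdot\phi+\lambda\int_{\R^3}\sigma_1:D(\phi)\\
&\phantom{:}=\Lambda(\phi)+5\mu\lambda\int_{\R^3}\rho\,D(v_\lambda):D(\phi).
\end{aligned}
\end{equation}
By \eqref{Lambda} and \eqref{vlambda}, it satisfies \eqref{remainder} on $\mH$.

It remains to put this in the stated form. By the Riesz theorem, $\langle\mR_\lambda|\phi\rangle=-\int_\mO\Sigma_\lambda:D(\phi)$ on $\mH$, for a symmetric matrix field with $\|\Sigma_\lambda\|_{L^2(\mO)}\le C\lambda^2$. This formula extends $\mR_\lambda$ and \eqref{remainder} to $H^1_{loc}$, and de Rham's theorem provides the pressure $p_\lambda$. The field $u_0$ tends to zero at infinity because it is Lipschitz and in $L^6$. So does $v_\lambda$, which equals $U\star\Div G$ for the compactly supported $L^2$ field $G=5\mu\lambda\rho D(u_\lambda)+\lambda\sigma_1+\Sigma_\lambda1_\mO$. Theorem \ref{thm:main} is proved.\qed

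\section{Comments}\label{sec:comments}

Let $\bar u\in\mH$ solve \eqref{macro} with $\mR_\lambda=0$. Testing the difference of the two systems with $u_\lambda-\bar u$ gives
\[
\|\na(u_\lambda-\bar u)\|_{L^2(\R^3)}+\|u_\lambda-\bar u\|_{L^6(\R^3)}\le C\lambda^2.
\]
This is the expected order. Already for passive spheres, a correction of order $\lambda^2$ to the viscosity appears, and it depends on the configuration \cite{GVHi,GVM}.

Both effective coefficients come from the single field \eqref{defV}. Einstein's factor $5/2$ comes from \eqref{einstein}. The number $\mJ$ is proportional to the radial velocity of $Sx-V_1[S](x)$ at $x=\beta\rp$. It vanishes at $\beta=1$, and its derivative $\frac{3\mu}4(1+5\beta^{-3}-6\beta^{-5})$ is positive for $\beta>1$. Hence $\mJ>0$, and the coefficient $\alpha\mJ$ in \eqref{sigma1} has the sign of $\alpha$.

\section{Relaxed separation assumptions}\label{sec:relaxed}

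Following \cite{GVHo}, Theorem 6.1 of \cite{GL} replaces \eqref{H2} by \eqref{H2p} and the condition that, for some $C_0,\kappa>0$,
\begin{equation}
\#\big\{i:\ |x_i-x_j|\le\eta N^{-1/3}\text{ for some }j\ne i\big\}\le C_0\eta^\kappa N\qquad\text{for all }\eta>0.\tag{H2$''$}\label{H2pp}
\end{equation}
It gives a remainder $O(\lambda^{1+\delta})$ against $\|D(\phi)\|_{L^q}$, for $q$ large enough. In our proof only the choice of the radii $d_i$ changes.

\begin{theorem}
Assume \eqref{H1}, \eqref{H2p} and \eqref{H2pp}. Let $0<\lambda\le1$, and let $g_N,g$ be as in Theorem \ref{thm:bound}. For $2<q<\infty$, set $\theta:=\kappa(1-2/q)$ and $\delta:=\theta/(6+2\theta)$. Then the conclusions of Theorems \ref{thm:bound} and \ref{thm:main} hold, with \eqref{remainder} replaced by
\[
|\langle\mR_\lambda|\phi\rangle|\le C\lambda^{1+\delta}\|D(\phi)\|_{L^q(\mO)}\qquad\text{for all }\phi\in W^{1,q}_{loc}(\R^3)^3.
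\]
\end{theorem}

\begin{proof}
Everything before Subsection \ref{sec:conclusion} is unchanged. In the spirit of \cite{DG}, we use nearest-neighbour distances and apply Lemma \ref{lem:inter} with $d_i:=\frac12\min_{j\ne i}|x_i-x_j|\ge a$. If $2d_i>\eta N^{-1/3}$, then $(a/d_i)^3\le C\lambda\eta^{-3}$. There are at most $C_0\eta^\kappa N$ other indices. By H\"older's inequality,
\[
I_N\le\frac CN\sum_i\Big(\frac a{d_i}\Big)^3|S_i|^2\le C\big(\lambda\eta^{-3}+\eta^\theta\big)\Big(\frac1N\sum_i|S_i|^q\Big)^{2/q}.
\]
Choose $\eta=\lambda^{1/(3+\theta)}$. Proposition \ref{prop:test} and mollification give $|\Lambda(\phi)|\le C\lambda^{1+\delta}\|D(\phi)\|_{L^q(\mO)}$ for $\phi\in\mH\cap W^{1,q}_{loc}$. By Proposition \ref{prop:energy}, the last term of \eqref{defR} is at most $C\lambda^{3/2}\|D(\phi)\|_{L^2(\mO)}$, which suffices because $\delta<1/2$. We finish as before, with $\Sigma_\lambda\in L^{q'}(\mO)$ given by the Hahn--Banach theorem.
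\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:sphere}}\label{app}

Since $V_r[S](x)=rV_1[S](x/r)$, we may take $r=1$. Write $V=V_1[S]$ and $B=B(0,1)$. The function $H$ is the Kelvin transform of the harmonic polynomial $Sx\cdot x$, so it is harmonic and homogeneous of degree $-3$. Hence $\Div(Hx)=0$ and $\Delta(Hx)=2\na H$. Outside $\overline B$, the field $V$ is therefore biharmonic and solves the homogeneous Stokes equations with pressure $P=5\mu H$.

On $\partial B$, put $s=Sn\cdot n$. The two exterior terms in \eqref{defV} equal $\frac52sn$ and $Sn-\frac52sn$. Their sum is $Sn$, so $V$ is continuous. It is thus Lipschitz and belongs to $\mH$. The two terms are homogeneous of degrees $-2$ and $-4$, so the exterior normal derivative of $V-Sx$ is
\[
\tau=-5sn-4\big(Sn-\tfrac52sn\big)-Sn=5(sn-Sn),\qquad\text{with }\tau\cdot n=0.
\]
As $V-Sx$ vanishes on $\partial B$, the exterior trace of $\na V$ is $S+\tau\otimes n$. It follows that
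\[
\sigma(V,P)n=\mu(2Sn+\tau-5sn)=-3\mu Sn.
\]
For a divergence-free $v\in C_c^\infty$, integration by parts outside $B$ gives
\[
\mE(V,v)=2\mu\int_BS:D(v)+3\mu\int_{\partial B}Sn\cdot v=5\mu\int_BS:D(v).
\]
The identity extends to $\mH$ by density. Since $\na V$ is bounded, it extends to compactly supported divergence-free $W^{1,1}$ fields by mollification.\qed

\end{document}
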